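# A short proof of the GIT classification of 4×3×3 tensors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sherratt recently described the stable and semistable 4×3×3 tensors and the strictly semistable part of their GIT quotient. We give a short proof that uses no classification of tensors and no computer calculation. It rests on one lemma about 2×2 matrices. It also shows that one clause of the original statement needs correcting, and that the strictly semistable curve is isomorphic to $\mathbb P^1$.

## 1. Introduction

Let $U,V,W$ be complex vector spaces of dimensions $4,3,3$. Put $T=U^\vee\otimes V^\vee\otimes W^\vee$ and $G=\mathrm{SL}(U)\times \mathrm{SL}(V)\times \mathrm{SL}(W)$, and let
$$\pi:(\mathbb PT)^{ss}\to Y=\mathbb PT/\!/G$$
be the quotient map. We write a tensor as a $3\times3$ matrix $M=(m_{ij})$ of linear forms in coordinates $w,x,y,z$ on $U$, with rows indexed by a basis of $V$. Two matrices are *equivalent* if they differ by row operations, column operations and a linear change of variables. This means that they lie in the same $G$-orbit of $\mathbb PT$.

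Let $S_M=\{\det M=0\}\subset\mathbb PU$. For $v\in V$, let $M_v$ be the $3\times4$ matrix of the map $u\mapsto v^{\mathsf T}M(u)$. Its maximal minors define a subscheme $X_M\subset\mathbb PV$, and $\#X_M$ denotes the number of points in its support. A *low-rank point* of $M$ is a point $u\in\mathbb PU$ with $\operatorname{rk}M(u)\le1$. Stability of cubics refers to $\mathrm{SL}(U)$, and the zero cubic counts as unstable.

**Theorem.** *Let $M\in T$ be nonzero.*

1. *$M$ is stable if and only if $\det M$ is stable.*
2. *$M$ is semistable if and only if $\det M$ is semistable or $M$ has no low-rank point.*
3. *Explicitly, $M$ is semistable if and only if one of the following holds:*
   - *(a) $\det M$ is semistable;*
   - *(b) the singularities of $S_M$ are exactly $A_3$, $A_1+A_3$, $A_4$ or $A_5$, and $\#X_M$ is $3$, $2$, $2$ or $1$ respectively;*
   - *(c) $\det M$ is reducible and $X_M$ is a smooth conic.*
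4. *The quotient of the reduced strictly semistable locus is the disjoint union of a point and a curve isomorphic to $\mathbb P^1$.*
5. *The rational map $Y\dashrightarrow|\mathcal O_{\mathbb PU}(3)|/\!/\mathrm{SL}(U)$ induced by $\det$ is undefined at exactly one point.*

### Previous work

Parts 1, 3, 4 and 5 are Theorem A of Sherratt [S], with two differences. Clause 3(b) is corrected here, and in part 4 she asserts only that the normalisation of the curve is $\mathbb P^1$. Part 2 is the theorem of [S, §4.2]. Stability for the subgroup $\mathrm{SL}(V)\times\mathrm{SL}(W)$ was determined earlier in [LLSvS].

Sherratt's is the only previous proof I know. It uses Ng's computer-assisted classification of tensors [N], and closure relations among dozens of strata, which are checked in $\mathrm{Hilb}_6(\mathbb P^2)$ with the help of Gale duality. It also uses a list of destabilising subgroups found by computer and the classification of spaces of matrices of rank at most two. Five kinds of cubic are treated separately.

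### The correction

In place of 3(b), Theorem A of [S] allows only the types $A_3$ and $A_1+A_3$, with $X_M$ supported at two points. **With that clause, the "only if" assertion is false.** For example,
$$\begin{pmatrix}x&w&y\\ w&y+z&x\\ z&x&0\end{pmatrix}$$
has no low-rank point: its $2\times2$ minors force $x=0$, then $w=0$, then $y=z=0$. So it is semistable, as Sherratt's own criterion (part 2) confirms. But its determinant has an $A_5$ singularity.

Section 5 verifies this and shows that all four cases of 3(b) occur. Every other assertion of Theorem A is proved below as printed or in a stronger form.

### What is new

The main contribution is the proof, which needs none of the machinery listed above. We expand $M$ at a single point where its cubic is worse than nodal. A lemma on $2\times2$ matrices then degenerates $M$ into one of two small linear spaces, whose images in $Y$ are a point and a rational curve. The corrected clause 3(b), the normal form in Lemma 4 and the smoothness of the curve are also new relative to [S].

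The use of the invariant $R$ below is due to Sherratt. Our two one-parameter subgroups occur in her lists, and the family $M_{s,t}$ occurs in [S, §4.4], where it is taken from [N]. Expanding a cubic at a singular point is the classical method, as in [BW]. No result of [S] or [N] is used.

## 2. Standard facts

**(F1) The Hilbert–Mumford criterion** [MFK, Ch. 2]. A vector $M$ fails to be stable if and only if $M_0=\lim_{\varepsilon\to0}\lambda(\varepsilon)M$ exists for some nontrivial one-parameter subgroup $\lambda$. Every invariant takes the same value at $M$ and $M_0$.

**(F2) Cubic surfaces** (Hilbert; see [M, §1.14]). A cubic surface is stable if and only if all its singular points are of type $A_1$. It is semistable if and only if they are all of type $A_1$ or $A_2$. In particular, reducible cubics are unstable and $wxy+z^3$ is semistable.

**(F3) The Chow form** [GKZ, Ch. 3]. The rank-one matrices form the Segre fourfold in $\mathbb P^8$, which has degree 6. Its Chow form has degree 6 in the Plücker coordinates of a 3-plane, and vanishes exactly when the 3-plane meets the fourfold. Evaluating it on the four coefficient matrices of $M$ gives a form $R$ of degree 24 on $T$ such that
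$$R(M)=0\iff M\text{ has a low-rank point}.$$
The form $R$ is invariant, since $G$ preserves its zero set, is connected and has no nontrivial characters.

If $I$ is an invariant of cubics, then $I\circ\det$ is also $G$-invariant. Together with (F3), this proves the "if" direction of part 2.

**(F4) The Kempf–Ness criterion** [KN]. If $M$ is orthogonal to $\operatorname{Lie}(G)\cdot M$ for the standard Hermitian product, then its orbit is closed in $T$. The hypothesis holds when, in each of the three directions, the parallel slices of $M$ are pairwise orthogonal and have equal norm. Inequivalent nonzero tensors with closed orbits have different images in $Y$.

## 3. Two degenerations

Define
$$\tau=\begin{pmatrix}w&0&z\\0&z&x\\z&y&0\end{pmatrix},\qquad
M_{s,t}=\begin{pmatrix}0&w&y\\w&sy+tz&x\\z&x&0\end{pmatrix},\qquad \sigma=M_{1,1},$$
where $(s,t)\ne(0,0)$. The cubic $\det\tau=-(wxy+z^3)$ is semistable. Next,
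$$\det M_{s,t}=wx(y+z)-yz(sy+tz).$$
Use the variables $w,x,y'=y+z,z$ and scale them by $\varepsilon^{-1},1,\varepsilon,1$. As $\varepsilon\to0$, this cubic tends to
$$wxy'+(t-s)z^3. \tag{1}$$
So $\det M_{s,t}$ is semistable exactly when $s\neq t$.

At a low-rank point of $M_{s,t}$, the minors $-w^2$ and $-x^2$ vanish, and then two of $y,\ sy+tz,\ z$ vanish. So there is exactly one low-rank point if $st=0$, and none otherwise. In particular $R(\sigma)\ne0$, and **every $M_{s,t}$ is semistable**.

Multiplying row 2 and column 2 by $k$, and the variables $w,x$ by $k^{-1}$, gives an equivalence
$$M_{s,t}\sim M_{k^2s,\,k^2t}. \tag{2}$$
Hence $(s:t)\mapsto\pi(M_{s,t})$ is a morphism $\mathbb P^1\to Y$. Let $C$ be its image, a closed subvariety of $Y$.

The following lemma is the smallest case of a familiar property of 1-generic matrices; compare [E].

**Lemma 1.** *Let $K$ be a $2\times2$ matrix of linear forms in three variables. If the quadratic form $\det K$ is degenerate, then $\xi^{\mathsf T}K\eta=0$ identically for some nonzero $\xi,\eta\in\mathbb C^2$.*

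*Proof.* We need a nonzero singular matrix $E=\eta\xi^{\mathsf T}$ with $\operatorname{tr}(EK)=0$.

If the linear map $K:\mathbb C^3\to\mathrm{Mat}_2$ is not injective, the solutions of $\operatorname{tr}(EK)=0$ form a space of dimension at least 2. Such a space contains a nonzero singular matrix.

If $K$ is injective, take $e\neq0$ in the kernel of the quadratic form $\det K$, and put $E=\operatorname{adj}K(e)$. Then $E$ is nonzero and singular. Moreover $\operatorname{tr}(EK(u))$ is the polarisation of $\det K$ at $(e,u)$, so it vanishes. ∎

We write $\langle\ \rangle$ for linear span.

**Lemma 2.** *Suppose that $M$ is semistable and $\det M$ is not stable. Then, up to equivalence, $m_{33}=0$, the entries $m_{13},m_{22},m_{31}$ lie in $\langle x,y,z\rangle$, and one of the following holds:*

- *(I) $m_{12},m_{21}\in\langle x,y,z\rangle$ and $m_{23},m_{32}\in\langle x,y\rangle$;*
- *(II) $m_{23},m_{32}\in\langle x\rangle$.*

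*Proof.* By (F2), $\det M$ is zero or has a singular point that is not of type $A_1$. So in suitable coordinates
$$\det M=w\,q(x,y,z)+g(x,y,z)$$
with $q$ degenerate. Let $A$ be the coefficient matrix of $w$ in $M$. Then $\det A=0$. Also $A\ne0$, since otherwise scaling $(w,x,y,z)$ by $(\varepsilon^{-3},\varepsilon,\varepsilon,\varepsilon)$ would send $M$ to $0$.

*Suppose $A$ has rank 1.* Take $A=\operatorname{diag}(1,0,0)$. Then $q$ is the determinant of the lower right $2\times2$ block of $M$. By Lemma 1, operations on the last two rows and columns make $m_{33}=0$. Choose $x,y,z$ so that $m_{23},m_{32}\in\langle x,y\rangle$. This is shape (I).

*Suppose $A$ has rank 2.* Take
$$A=\begin{pmatrix}0&1&0\\-1&0&0\\0&0&0\end{pmatrix}.$$
The coefficient of $w^2$ in $\det M$ is $m_{33}$, so $m_{33}=0$. The coefficient of $w$ is then
$$q=\det K,\qquad K=\begin{pmatrix}m_{31}&m_{13}\\m_{32}&m_{23}\end{pmatrix}.$$
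Take $\xi,\eta$ from Lemma 1 and choose $h\in\mathrm{SL}_2$ with second row $\xi^{\mathsf T}$. Replacing $M$ by $\operatorname{diag}(h,1)\,M\operatorname{diag}(h,1)^{\mathsf T}$ preserves $A$ and replaces $K$ by $hK$. Now $m_{32}$ and $m_{23}$ are linearly dependent, so we can choose $x,y,z$ with both in $\langle x\rangle$. This is shape (II). ∎

**Proposition 3.** *Suppose that $M$ is semistable and $\det M$ is not stable. Then $M$ is not stable. Moreover, $\pi(M)=\pi(\tau)$ in case (I), and $\pi(M)\in C$ in case (II).*

*Proof.* Give $(w,x,y,z)$ the weights $(-2,1,1,0)$ in case (I) and $(-1,1,0,0)$ in case (II). Lemma 2 says that $m_{ij}$ involves only variables of weight at least $i+j-4$.

Let $\lambda(\varepsilon)\in G$ multiply each variable by $\varepsilon^{\text{weight}}$, row $i$ by $\varepsilon^{2-i}$, and column $j$ by $\varepsilon^{2-j}$. Then $M_0=\lim_{\varepsilon\to0}\lambda(\varepsilon)M$ exists. By (F1), $M$ is not stable, $M_0$ is semistable, and $\pi(M_0)=\pi(M)$.

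The limit lies in the linear space $L_{\rm I}$ or $L_{\rm II}$ of matrices of the form
$$\begin{pmatrix}aw&0&bz\\0&cz&l\\dz&l'&0\end{pmatrix}
\qquad\text{or}\qquad
\begin{pmatrix}0&aw&l_1\\bw&l_2&cx\\l_3&dx&0\end{pmatrix}$$
respectively. Here $a,b,c,d\in\mathbb C$, $\ l,l'\in\langle x,y\rangle$ and $l_i\in\langle y,z\rangle$.

A general member of $L_{\rm I}$ is equivalent to $\tau$: divide the rows by $b,c,d$ and rename the variables. A general member of $L_{\rm II}$ satisfies
$$abcd\neq0,\qquad l_1,l_2,l_3\text{ pairwise independent}. \tag{3}$$
Such a matrix is equivalent to some $M_{s,t}$. Indeed, scale rows 1 and 3 to make $a=b$ and $c=d$, rescale $w$ and $x$, and take $l_1,l_3$ as the new $y,z$.

Thus $\pi$ maps a dense subset of $(\mathbb PL_{\rm I})^{ss}$ to $\pi(\tau)$, and a dense subset of $(\mathbb PL_{\rm II})^{ss}$ into $C$. Both targets are closed, so the same holds for all semistable members, including $M_0$. ∎

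## 4. Proof of parts 1, 2, 4 and 5

### Part 1

If $\det M$ is not stable, then $M$ is not stable, by Proposition 3.

Conversely, let $\det M$ be stable, and suppose that $M_0=\lim\lambda(\varepsilon)M$ exists for a nontrivial $\lambda$. Then $\det M$ has a limit under the $\mathrm{SL}(U)$-component of $\lambda$. That component is therefore trivial, and $\det M_0=\det M\ne0$.

Diagonalise $\lambda$, with row weights $r_i$ and column weights $c_j$. The $(i,j)$ entry of $M_0$ vanishes unless $r_i+c_j=0$. Since $\det M_0\ne0$, we can order the columns so that $c_i=-r_i$. The $r_i$ have sum zero and are not all zero, so they are not all equal. Grouping equal weights makes $M_0$ block diagonal with at least two blocks. Then $\det M$ is reducible, contradicting (F2).

### Part 2

The "if" direction was proved in §2. Suppose that $M$ is semistable and $\det M$ is unstable. By Proposition 3, $\pi(M)\in\{\pi(\tau)\}\cup C$. By §3, the only point of this set at which all the invariants $I\circ\det$ of positive degree vanish is $\pi(\sigma)$. Hence
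$$M\text{ semistable and }\det M\text{ unstable}\ \Longrightarrow\ \pi(M)=\pi(\sigma). \tag{4}$$
Since $R(\sigma)\neq0$, we get $R(M)\ne0$. So $M$ has no low-rank point.

### Part 4

The matrices $\tau$ and $M_{s,t}$ are semistable and are fixed by the subgroups $\lambda$ above, so they are strictly semistable. By part 1 and Proposition 3, the quotient of the strictly semistable locus is therefore $\{\pi(\tau)\}\cup C$.

Since $R(M_{1,0})=0\neq R(\sigma)$, the map $\mathbb P^1\to C$ is not constant. By Lüroth's theorem, $C$ is a curve with normalisation $\mathbb P^1$.

*The union is disjoint.* Reversing the order of the rows and of the columns, and swapping $w\leftrightarrow x$ and $y\leftrightarrow z$, shows that $M_{s,t}\sim M_{t,s}$. Now $R(\tau)=0$, while $R(M_{s,t})\ne0$ for $st\neq0$. So it suffices to show that $\pi(\tau)\ne\pi(M_{1,0})$.

Rescaling rows and variables turns $\tau$ and $M_{1,0}$ into
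$$\begin{pmatrix}\sqrt3w&0&z\\0&z&\sqrt3x\\z&\sqrt3y&0\end{pmatrix},\qquad
\begin{pmatrix}0&\sqrt2w&\sqrt2y\\w&y&\sqrt2x\\\sqrt3z&x&0\end{pmatrix}.$$
In both matrices each entry involves at most one variable, and no variable occurs twice in a row or column. So parallel slices are orthogonal. The squared coefficients sum to 4 in each row and column, and to 3 for each variable. By (F4), both orbits are closed.

The two matrices are inequivalent, because $\tau$ has rank one at three coordinate points while $M_{1,0}$ has only one low-rank point. Hence their images in $Y$ differ. This proves part 4 in the form stated in [S].

*The curve is isomorphic to $\mathbb P^1$.* For this refinement we use one more fact: Salmon's degree 8 invariant $I_8$ of cubics is nonzero on $wxy+z^3$ [DvG].

The operation in (2) multiplies any invariant of degree 24 by $k^{8}k^{8}k^{-12}=k^4$. So such an invariant restricts on $M_{s,t}$ to a quadratic form in $(s,t)$. Their zeros, known from §3 and (1), show that $R$ and $I_8\circ\det$ restrict to nonzero multiples of $st$ and $(s-t)^2$.

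After rescaling, these two invariants therefore define a morphism $C\to\mathbb P^1$ whose composite with $\mathbb P^1\to C$ is $(s:t)\mapsto(st:(s-t)^2)$. This is the quotient map for the involution $s\leftrightarrow t$. Since $M_{s,t}\sim M_{t,s}$, the surjection $\mathbb P^1\to C$ factors through that quotient, and the induced map is inverse to $C\to\mathbb P^1$.

### Part 5

By (4), the rational map is regular away from $p_0=\pi(\sigma)$. We check that it does not extend over $p_0$.

Stable tensors exist by part 1. For example, adding $w$ to every entry of $\operatorname{diag}(x,y,z)$ gives a matrix whose determinant is the four-nodal cubic $xyz+w(xy+yz+zx)$. So $\dim Y=35-31=4$.

Let $I$ be any homogeneous invariant of cubics of positive degree. The zero set $D\subset Y$ of $I\circ\det$ contains $p_0$. By the principal ideal theorem, $p_0$ is not isolated in $D$. The map sends $D\setminus\{p_0\}$ into $\{I=0\}$, so an extension would send $p_0$ there too. This is impossible, since these invariants have no common zero on the moduli space of cubics.

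## 5. Proof of part 3

It remains to translate part 2 into the explicit list. We first find the semistable matrices whose determinant is unstable.

**Lemma 4.** *Up to equivalence, the semistable matrices with unstable determinant are exactly*
$$N_\ell=\begin{pmatrix}\ell&w&y\\w&y+z&x\\z&x&0\end{pmatrix},\qquad \ell=\alpha w+\beta z+\gamma x,\quad\alpha,\beta,\gamma\in\mathbb C.$$

*Proof.* Each $N_\ell$ has shape (II) with limit $\sigma$. So it is semistable and its determinant is unstable.

Conversely, let $M$ be such a matrix. By (4) and Proposition 3, we may assume it has shape (II). Its limit $M_0$ has no low-rank point, which forces (3). The operations taking $M_0$ to $M_{s,t}$ commute with $\lambda$, as do those in (2). Also $s=t$, because $\det M_0$ is unstable. So we may assume that $M_0=\sigma$. This means that
$$m_{33}=0,\qquad m_{23}=m_{32}=x,$$
$$(m_{13},m_{22},m_{31})\equiv(y,\,y+z,\,z)\bmod x,\qquad m_{12}\equiv m_{21}\equiv w\bmod\langle x,y,z\rangle.$$
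These conditions persist when we add a multiple of a row or column to an earlier one. Put
$$\kappa=m_{21}-m_{12}\in\langle x,m_{13},m_{31}\rangle,\qquad \delta=m_{22}-m_{13}-m_{31}\in\langle x\rangle.$$
We remove $\kappa$ and $\delta$ in three steps.

1. Adding $a\cdot$(row 3) to row 2 and $b\cdot$(column 3) to column 2 adds $am_{31}-bm_{13}$ to $\kappa$. Use this to make $\kappa\in\langle x\rangle$.
2. Adding $a\cdot$(row 2) to row 1 and $a\cdot$(column 2) to column 1 fixes $\kappa$ and adds $-2ax$ to $\delta$. Use this to make $\delta=0$.
3. Adding $a\cdot$(row 3) to row 1 fixes $\delta$ and adds $-ax$ to $\kappa$. Use this to make $\kappa=0$.

Taking $m_{12},m_{13},m_{31}$ as the new $w,y,z$ gives the displayed matrix, with an arbitrary linear form $\ell$. Finally, add $a\cdot$(row 3) to row 1 and $a\cdot$(column 3) to column 1. This adds $a(y+z)$ to $\ell$, so we can remove its $y$ term. Then take $w+ax$ as the new $w$. ∎

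**Lemma 5.** *If $\ell=0$, then $N_\ell$ satisfies 3(c). If $\ell\neq0$, the singularities of $S_{N_\ell}$ are exactly $A_3$, $A_1+A_3$, $A_4$ or $A_5$. These types occur for $\ell=w$, $w-z$, $z$, $x$ respectively.*

*Proof.* We have
$$\det N_\ell=(y+z)(wx-yz)-\ell x^2.$$
For $\ell=0$ this is reducible, and
$$(N_0)_v=\begin{pmatrix}v_2&0&0&v_3\\v_1&v_3&v_2&v_2\\0&v_2&v_1&0\end{pmatrix}.$$
The maximal minors are $v_2q,\ v_2q,\ v_1q,\ v_3q$, where $q=v_1v_3-v_2^2$. So $X_{N_0}$ is a smooth conic.

Now let $\ell\ne0$. Take $w-2\alpha z$ and $y+z-\alpha x$ as the new $w$ and $y$. The determinant becomes
$$f=wxy+yz(z-y)+F(x,z),\qquad F=\alpha xz^2-(\alpha^2+\beta)x^2z-\gamma x^3\neq0.$$
Let $x^k$ be the largest power of $x$ dividing $F$, so that $k\in\{1,2,3\}$.

In the chart $x=1$ we have $f=yw'+F(1,z)$, where $w'=w+z(z-y)$. This is smooth unless $F(1,z)$ has a double root. In that case $k=1$, and the chart contains exactly one singular point, of type $A_1$.

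On the plane $x=0$, the derivatives $f_y=z(z-2y)$ and $f_z=y(2z-y)$ vanish together only at $p=(1:0:0:0)$. Set $w=1$. By the Morse lemma with parameters, the germ of $f$ at $p$ is equivalent to $xy+h(z)$, where $h(z)$ is the critical value of $f$ as a function of $(x,y)$. The critical point satisfies
$$x=-z^2+2yz,\qquad y=-F_x(x,z).$$
These equations give successively $y=O(z^2)$, $\ x=-z^2+O(z^3)$ and $y=O(z^{k+1})$. So $h=y^2z+F(x,z)$ vanishes to order exactly $k+3$, and $p$ has type $A_{k+2}$.

For $\ell=w,\ w-z,\ z,\ x$ we get $F=xz(z-x),\ xz^2,\ -x^2z,\ -x^3$, which give the four types in order. ∎

The last lemma detects low-rank points from $X_M$.

**Lemma 6.**

*(i) Suppose that $S_M$ is a cubic surface whose singularities are $A_{n_1},\dots,A_{n_r}$, and put $\mu=\sum n_i$. Then $M$ has a finite number $\rho$ of low-rank points, and*
$$\#X_M=6-\mu+\rho.$$

*(ii) If $X_M$ is a smooth conic, then $M$ has no low-rank point.*

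*Proof.* (i) We compute in two ways the topological Euler characteristic $e$ of
$$\Gamma=\{(u,v)\in\mathbb PU\times\mathbb PV: v^{\mathsf T}M(u)=0\}.$$

The minimal resolution of $S_M$ is $\mathbb P^2$ blown up six times [D, Chs. 8–9], so it has $e=9$. It replaces each $A_n$ point by a chain of $n$ rational curves. Hence $e(S_M)=9-\mu$.

Low-rank points are singular on $S_M$, so they are finite in number. None has rank 0, since that would be a triple point. Thus $\Gamma\to S_M$ is an isomorphism away from $\rho$ fibres, each of which is a line. This gives $e(\Gamma)=9-\mu+\rho$. Also, $\Gamma$ is cut out by three equations in a fivefold, so none of these lines is a component. Hence $\Gamma$ is an irreducible surface.

The fibre of $\Gamma\to\mathbb PV$ over $v$ is $\mathbb P(\ker M_v)$. It is a point for $v\notin X_M$ and has positive dimension for $v\in X_M$. Since $\Gamma$ is an irreducible surface, $X_M$ must be finite and the fibres over it must be lines. So $e(\Gamma)=3+\#X_M$, and the formula follows.

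(ii) Let $q$ be the equation of the conic. The vector of signed maximal minors of $M_v$ is $q(v)\iota(v)$ for some linear map $\iota:V\to U$. The minors generate the ideal sheaf of the conic, so $\iota$ vanishes nowhere on $\mathbb PV$ and is injective. By Cramer's rule, $\iota(v)$ spans $\ker M_v$ whenever $q(v)\neq0$.

A low-rank point $u$ would lie in $\ker M_v$ for all $v$ on a line of $\mathbb PV$. Then $\iota$ would send all but finitely many points of that line to $u$, contradicting injectivity. ∎

*Proof of part 3.* The values of $\#X_M$ in (b) are exactly $6-\mu$. So if (b) or (c) holds, Lemma 6 shows that $M$ has no low-rank point. By part 2, each of (a), (b) and (c) implies that $M$ is semistable.

Conversely, suppose that $M$ is semistable and (a) fails. By Lemmas 4 and 5, either (c) holds or $S_M$ has one of the four singularity types in (b). In the latter case $\rho=0$ by part 2, so $\#X_M=6-\mu$ by Lemma 6. Thus (b) holds. This completes the proof of the Theorem. ∎
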